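\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Mat}{\mathrm{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\quat}[3]{\big(\tfrac{#1,\,#2}{#3}\big)}

\title{Salem numbers on simple abelian varieties\\ via sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

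\begin{abstract}
Dang and Herrig proved that the square of every Salem number is the first dynamical degree of an automorphism of a simple abelian variety, which can be taken with totally indefinite quaternion multiplication or of the second kind. We give a short elementary proof that treats both cases at once. It needs no density theorem, no local-global principle and no existence theorem for abelian varieties with a given endomorphism algebra. We also give a short proof of their ergodic theorem for pullbacks of forms, valid in every dimension.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $f$ be an automorphism of a complex abelian variety $X$. Its $k$-th dynamical degree $\lambda_k(f)$ is the spectral radius of $f^*$ on ${\rm H}^{k,k}(X)$, and we write ${\rm E}_k$ for the kernel of $f^*-\lambda_k(f)$ on this space. On a power of an elliptic curve, every invertible integer matrix gives an automorphism. If $X$ is simple, then $f$ has to lie in a division algebra with a positive involution, and it is harder to prescribe its dynamical degrees.

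Salem numbers are a test case, because their conjugates on the unit circle prevent $f$ from being hyperbolic. Herrig \cite{Her19} showed that they are not eigenvalues when the endomorphism algebra of a simple $X$ is a field or a totally definite quaternion algebra, and he found examples on fourfolds with totally indefinite quaternion multiplication. Dang and Herrig \cite{DH22} then proved two theorems, for which we keep their lettering. The first is dynamical.

\begin{thma}
Let $f$ be an automorphism of positive entropy of an abelian variety $X$ of dimension $g$. Assume that $f$ is not semi-conjugate to an automorphism of a non-zero abelian variety of smaller dimension.
\begin{enumerate}
\item[(i)] The Haar measure is invariant and ergodic.
\item[(ii)] For $1\leq k\leq g-1$ and every smooth $(k,k)$-form $\Omega$, closed or not, the averages $\frac1N\sum_{n=1}^{N}\lambda_k(f)^{-n}(f^n)^*\Omega$ converge as currents to a constant form in ${\rm E}_k$.
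\end{enumerate}
\end{thma}

In \cite{DH22} this is deduced for $g\leq4$ from a classification of automorphisms in low dimension. In Section \ref{sec:dyn} we obtain it for all $g$ from the classical Fourier argument for toral automorphisms \cite{Hal43}. We neither use nor revisit the classification.

The second theorem is the main result of \cite{DH22} and the main subject of this paper.

\begin{thmb}
For every Salem number $\lambda$, of degree $g$ say, the following exist.
\begin{enumerate}
\item[(i)] A simple abelian variety $X$ of dimension $g$, with $\End_\Q(X)$ a totally indefinite quaternion algebra, and an automorphism $f$ of $X$ such that
$$\lambda_0(f)=\lambda_g(f)=1,\qquad \lambda_1(f)=\dots=\lambda_{g-1}(f)=\lambda^2.$$
\item[(ii)] A simple abelian variety $Y$ of dimension $2g$ and of the second kind, with $\End_\Q(Y)$ a quaternion algebra over a CM-field of degree $g$, and an automorphism $f$ of $Y$ such that
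$$\lambda_0(f)=\lambda_{2g}(f)=1,\quad \lambda_1(f)=\lambda_{2g-1}(f)=\lambda^2,\quad \lambda_2(f)=\dots=\lambda_{2g-2}(f)=\lambda^4.$$
\end{enumerate}
\end{thmb}

Put $t=\lambda+\lambda^{-1}$ and $F=\Q(t)$. The proof in \cite{DH22} finds a prime of $F$ that is inert in $\Q(\lambda)$ by \v{C}ebotarev's theorem, and builds a division algebra from it using the theory of quaternion algebras over local fields. It then quotes the existence of abelian varieties with a given endomorphism algebra (\cite[Chapter 9]{BL04}, after Shimura \cite{Shi63}), and computes the eigenvalues by comparing two fixed-point formulas. Sugimoto \cite{Sug23} works with the same tools to extend part (i) to a larger class of algebraic units. The arithmetic step can be abbreviated by quoting the classification of quaternion algebras over number fields, but one still needs non-split primes and Shimura's theorem.

Our proof uses none of these results. Its starting point is that, for any $s\in F$ with $b=t^2-4+s^2\neq0$, the element
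$$\gamma=\frac{t+si+j}{2}\ \in\ \quat{-1}{b}{F}$$
has the same minimal polynomial as $\lambda$. This algebra is a division algebra as soon as the \emph{rational} number $\Nm_{F/\Q}(b)$ is not a sum of two squares. A conjugate of $\lambda$ on the unit circle lets us make that number negative, and factoring it provides the prime we need. We then put an explicit complex structure on the real span of the algebra, so that subtori become right ideals and endomorphisms become left multiplications. Beyond basic algebra, the only inputs are Riemann's criterion for a torus to be projective, the norm criterion for a quaternion algebra to split, and Hensel's lemma for square roots. The extensions in \cite[Corollary 2.2]{DH22} and \cite[Theorem A]{Sug23} follow from the same argument.

Several of the ideas are borrowed. Placing $\lambda$ in a quaternion algebra over $F$ goes back to \cite{Her19}, and extending scalars by an imaginary quadratic field split at the relevant prime is from \cite{DH22}. The passage from a negative number to a prime is the most elementary case of Hilbert reciprocity. Polarizing by a trace form and avoiding countably many special parameters are classical devices \cite{Shi63}, and the complex structure for part (ii) is the one behind the ``mod\`eles \'etranges'' of Shimura \cite[\S6]{Del71}. What we add is the choice of algebra above, which reduces the arithmetic to $\Q$, and a linear algebra argument that gives simplicity and the endomorphism algebra in both cases together.

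\section{Abelian varieties}

This section fixes notation and states the standard facts that we use. For a $\Q$-vector space $V$ we write $V_\R=V\otimes_\Q\R$. Subalgebras contain $1$.

\subsection{Complex structures and endomorphisms}\label{sec:tori}

Let $V$ be a finite-dimensional $\Q$-vector space and $\Lambda\subset V$ a lattice, that is, the $\Z$-span of a basis. An $\R$-linear map $I$ of $V_\R$ with $I^2=-1$ makes $X=V_\R/\Lambda$ a complex torus. Its subtori correspond to the $\Q$-subspaces $W\subset V$ with $IW_\R\subset W_\R$, and $X$ is \emph{simple} if $0$ and $V$ are the only ones. The algebra $\End_\Q(X)$ consists of the $\Q$-linear maps of $V$ whose real extension commutes with $I$. Those that map $\Lambda$ onto itself are automorphisms of $X$.

\emph{Riemann's criterion} \cite[Chapters 2 and 4]{BL04} says that $X$ is an abelian variety if there is an alternating form $E\colon V\times V\to\Q$ whose real extension satisfies
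\begin{equation}\label{eq:riemann}
E(Ix,Iy)=E(x,y)\ \text{ for all }x,y,\qquad E(Ix,x)>0\ \text{ for all }x\neq0.
\end{equation}
A simple abelian variety is \emph{of the second kind} exactly when the center of its endomorphism algebra is a CM-field, that is, a totally imaginary quadratic extension of a totally real field.

\subsection{Quaternion algebras and sums of two squares}\label{sec:quat}

Let $L$ be a field of characteristic $0$ and $b\in L^\times$. The quaternion algebra $\quat{-1}{b}{L}$ has the $L$-basis $1,i,j,ij$, with $i^2=-1$, $j^2=b$ and $ij=-ji$. By the \emph{norm criterion} \cite[Proposition 1.1.7]{GS06}, it is a division algebra unless $b$ is a sum of two squares in $L$, in which case it is $\Mat_2(L)$. For $L=\R$ we get $\Mat_2(\R)$ if $b>0$ and Hamilton's quaternions $\HH$ if $b<0$.

If $B$ is a quaternion algebra over a totally real field $F$ of degree $e$, then
$$B_\R=B_1\times\dots\times B_e,$$
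with one factor $\Mat_2(\R)$ or $\HH$ for each embedding $F\hookrightarrow\R$. One calls $B$ \emph{totally indefinite} if no factor is $\HH$.

We need three facts about $\Q_p$.
\begin{enumerate}
\item[(S1)] Every element of $1+8p\Z_p$ is a square.
\item[(S2)] If $p\equiv3\pmod 4$, a non-zero sum of two squares in $\Q_p$ has even valuation.
\item[(S3)] A non-zero sum of two squares in $\Q_2$ lies in $2^m(1+4\Z_2)$ for some $m\in\Z$.
\end{enumerate}
The first is Hensel's lemma. For the other two, factor out a square to reduce to $1+y^2$ with $y\in\Z_p$. This is a unit if $p\equiv3\pmod4$, and it is $1$ modulo $4$ or $2$ modulo $8$ if $p=2$.

\subsection{Dynamical degrees and Salem numbers}

Let $f$ be an automorphism of an abelian variety $X$ of dimension $n$. Let $\rho_1,\dots,\rho_n$ be its eigenvalues on the complex tangent space, ordered by decreasing modulus. Its characteristic polynomial $P_f$ on the lattice has the roots $\rho_1,\bar\rho_1,\dots,\rho_n,\bar\rho_n$. Since ${\rm H}^{k,k}(X)$ is the space of constant $(k,k)$-forms, we have $\lambda_k(f)=|\rho_1\cdots\rho_k|^2$.

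A \emph{Salem number} is a real algebraic integer $\lambda>1$ whose other conjugates have modulus at most $1$, with equality at least once. Its degree $h$ is even and at least $4$, and the roots of its minimal polynomial $P$ are $\lambda$, $\lambda^{-1}$ and $h-2$ non-real numbers of modulus $1$ \cite{Sal63}. If $P_f=P^{2m}$, then $n=mh$, the first $m$ eigenvalues have modulus $\lambda$, the last $m$ have modulus $\lambda^{-1}$, and the others have modulus $1$. Hence
\begin{equation}\label{eq:degrees}
\lambda_k(f)=\lambda^{2\min(k,\;m,\;mh-k)}\qquad(0\leq k\leq mh).
\end{equation}

\section{Construction of an automorphism with prescribed dynamical degrees}

We prove Theorem B in the following form.

\begin{thm}\label{thm:main}
Let $z$ be a non-real algebraic integer of modulus $1$, with minimal polynomial $P$. Suppose that $t=z+z^{-1}$ lies in a totally real number field $F\subset\R$ of degree $e$.
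\begin{enumerate}
\item[(i)] There is a simple abelian variety of dimension $2e$, whose endomorphism algebra is a totally indefinite quaternion algebra over $F$, with an automorphism $f$ such that $P_f$ is a power of $P$.
\item[(ii)] If $e\geq2$, there is a simple abelian variety of dimension $4e$, whose endomorphism algebra is a quaternion algebra over a CM-field of degree $2e$, with an automorphism $f$ such that $P_f$ is a power of $P$.
\end{enumerate}
\end{thm}

Theorem B is the case $v=1$ of the next statement, which is \cite[Corollary 2.2]{DH22}.

\begin{cor}\label{cor:salem}
Let $\lambda$ be a Salem number of degree $h$ and let $v\geq1$ be an integer. The degrees \eqref{eq:degrees} are realized by an automorphism of a simple abelian variety of dimension $mh$ in each of the following cases.
\begin{enumerate}
\item[(i)] $m=v$, and the endomorphism algebra is a totally indefinite quaternion algebra.
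\item[(ii)] $m=2v$, and the endomorphism algebra is a quaternion algebra over a CM-field of degree $vh$.
\end{enumerate}
\end{cor}

\noindent\textbf{Plan of the construction:}
\begin{enumerate}
\item Choose $s\in F$ so that $b=t^2-4+s^2$ defines a division algebra $A$ (\S\ref{sec:algebra}).
\item Make $A_\R$ a complex vector space through right multiplication by a square root of $-1$ that lies in no proper rational subalgebra (\S\ref{sec:variety}).
\item Let $f$ be left multiplication by $(t+si+j)/2$ (\S\ref{sec:proof}).
\end{enumerate}

\subsection{Construction of the division algebras}\label{sec:algebra}

Let $F$ be a totally real field of degree $e$, and write $\Nm=\Nm_{F/\Q}$.

\begin{lem}\label{lem:prime}
Let $a\in F$ be negative under some embedding. There are a prime $p$ and elements $s_+,s_-\in F$ such that $b_\pm=a+s_\pm^2$ have the following properties.
\begin{enumerate}
\item[(i)] $b_+$ is totally positive, while $b_-$ is negative under one embedding and positive under all the others.
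\item[(ii)] Neither $\Nm(b_+)$ nor $\Nm(b_-)$ is a sum of two squares in $\Q_p$.
\end{enumerate}
\end{lem}

\begin{proof}
As $F$ is dense in $F_\R=\R^e$, we can take $s_-$ close to $0$ under one embedding where $a$ is negative, and large under all the others. Then $b_-$ has the required signs. So $\Nm(b_-)=-2^mu$, where $m\in\Z$ and $u$ is a quotient of positive odd integers. If some prime congruent to $3$ modulo $4$ has odd exponent in $u$, let $p$ be such a prime. Otherwise $u\in1+4\Z_2$, and we let $p=2$. By (S2) or (S3), $\Nm(b_-)$ is not a sum of two squares in $\Q_p$.

Now put $s_+=s_-+p^n$. For large $n$ the element $b_+$ is totally positive. The function $x\mapsto\Nm(a+(s_-+x)^2)$ on $\Q$ is a polynomial with rational coefficients, so $\Nm(b_+)/\Nm(b_-)$ tends to $1$ in $\Q_p$ as $n\to\infty$. By (S1) this ratio is a non-zero square for large $n$, which gives (ii).
\end{proof}

\begin{lem}\label{lem:division}
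Let $b\in F$ be such that $\Nm(b)$ is not a sum of two squares in $\Q_p$. Put $B=\quat{-1}{b}{F}$ and $K=\Q(\sqrt{1-8p})$. Then $B\otimes_\Q K$ is a division algebra, and hence so is $B$.
\end{lem}

\begin{proof}
We have $B\otimes_\Q K=\quat{-1}{b}{L}$, where $L$ is the CM-field $F\otimes_\Q K$. If this is not a division algebra, then $b=x^2+y^2$ with $x,y\in L$. Let $M_x,M_y\in\Mat_e(K)$ be the matrices of multiplication by $x$ and $y$ on the $K$-vector space $L$. Let $u+wT$ be the remainder of $\det(M_x+TM_y)\in K[T]$ modulo $T^2+1$. The two matrices commute, so
$$\Nm(b)=\Nm_{L/K}(b)=\det(M_x+\sqrt{-1}\,M_y)\det(M_x-\sqrt{-1}\,M_y)=u^2+w^2.$$
This contradicts the hypothesis, because $K$ embeds in $\Q_p$ by (S1).
\end{proof}

\subsection{Construction of the simple abelian varieties}\label{sec:variety}

\begin{prop}\label{prop:variety}
Let $B$ be a quaternion algebra over a totally real field, and let $A$ be a division algebra of one of the following two forms.
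\begin{enumerate}
\item[(a)] $A=B$, and $B$ is totally indefinite.
\item[(b)] $A=B\otimes_\Q K$ with $K$ imaginary quadratic, and both $\Mat_2(\R)$ and $\HH$ are factors of $B_\R$.
\end{enumerate}
Then there is $J\in A_\R$ with $J^2=-1$ such that, for every lattice $\Lambda\subset A$, the torus $X=A_\R/\Lambda$ with the complex structure $x\mapsto xJ$ is a simple abelian variety, and $\End_\Q(X)$ is $A$ acting by left multiplication.
\end{prop}

\begin{proof}
Number the factors of $B_\R$ so that $B_1=\Mat_2(\R)$. We have $A_\R=A_1\times\dots\times A_e$, where $A_\nu=B_\nu$ in case (a) and $A_\nu=B_\nu\otimes_\R\CC$ in case (b). For real $\tau>0$ define $J(\tau)=(J_1,\dots,J_e)$ by
$$J_1=\begin{pmatrix}0&-\tau\\ \tau^{-1}&0\end{pmatrix},\qquad
J_\nu=\begin{cases}R:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)&\text{if }\nu\geq2\text{ and }B_\nu=\Mat_2(\R),\\[2pt]
1\otimes\sqrt{-1}&\text{if }B_\nu=\HH.\end{cases}$$
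Clearly $J(\tau)^2=-1$.

\medskip
\noindent\textbf{Step 1: For some $\tau$, no proper $\Q$-subalgebra $C\subset A$ satisfies $J(\tau)\in C_\R$.}

There are only countably many subalgebras. It is therefore enough to show that $C=A$ whenever $C_\R$ contains $J(\tau)$ for three values of $\tau$. The functions $1,\tau,\tau^{-1}$ are linearly independent on any three points, so such a $C_\R$ contains the coefficients of $\tau$ and $\tau^{-1}$ in $J(\tau)$. Up to sign, these are the two off-diagonal matrix units of $B_1$. Taking products, we see that $C_\R$ contains $B_1\times0\times\dots\times0$.

Let $\ell\colon A\to\Q$ be a linear form vanishing on $C$. The trace form of $B$ is non-degenerate, so there is $c\in B$ with $\ell(x)=\Tr_{B/\Q}(cx)$ for all $x\in B$. The real extension of $\ell$ vanishes on $B_1\times0\times\dots\times0$, so the image of $c$ in $B_1$ is zero. The homomorphism $B\to B_1$ is injective because $B$ is a division algebra, and therefore $c=0$. As $\ell$ was arbitrary, $B\subset C$.

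This settles case (a). In case (b), a factor $\HH$ shows that $J(\tau)\notin B_\R$, so $C\neq B$. Now $A$ has dimension $2$ as a left $B$-vector space, and $C$ is a subspace strictly containing $B$. Hence $C=A$.

Fix such a $\tau$, and put $J=J(\tau)$.

\medskip
\noindent\textbf{Step 2: $X$ is simple and $\End_\Q(X)=A$.}

Let $W\subset A$ be a $\Q$-subspace with $W_\R J\subset W_\R$, and let $\varphi\in\End_\Q(X)$. The sets
$$\{x\in A: Wx\subset W\}\qquad\text{and}\qquad\{x\in A:\varphi(yx)=\varphi(y)x\text{ for all }y\in A\}$$
are subalgebras of $A$. They are defined by $\Q$-linear equations that $J$ also satisfies, so their real spans contain $J$. By Step 1 both are equal to $A$. Thus $W$ is a right ideal, which forces $W=0$ or $W=A$, and $\varphi$ is left multiplication by $\varphi(1)$. Conversely, every left multiplication commutes with $x\mapsto xJ$.

\medskip
\noindent\textbf{Step 3: $X$ is an abelian variety.}

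Let $x\mapsto x^*$ be quaternion conjugation on $B$, tensored in case (b) with complex conjugation on $K$. This is an anti-involution of $A$, and $J^*=-J=J^{-1}$.

We identify each $A_\nu$ with $\Mat_2(\R)$ or $\Mat_2(\CC)$ as follows. Since $J_1$ is conjugate to $R$, we may choose each isomorphism $B_\nu\simeq\Mat_2(\R)$ so that $J_\nu=R$. On such a $B_\nu$, the matrix $x^*$ is the adjugate of $x$, and $Rx^*R^{-1}$ is its transpose. If $B_\nu=\HH$, we use the usual embedding $\HH\subset\Mat_2(\CC)$, under which quaternion conjugation is conjugate transposition; here $J_\nu$ is central. Writing $x^\dagger$ for the conjugate transpose in every factor, we get
$$Jx^*J^{-1}=x^\dagger\qquad(x\in A_\R).$$
Let $\Tr$ be the trace of left multiplication on $A_\R$. It is rational on $A$, and on each factor it is a positive multiple of the real part of the matrix trace. Hence $\Tr(x^*)=\Tr(x)$, and $\Tr(x^\dagger x)>0$ for $x\neq0$.

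For $\mu\in A_\R$ with $\mu^*=-\mu$, put $E_\mu(x,y)=\Tr(y^*\mu x)$. Applying $*$ under the trace shows that $E_\mu$ is alternating, and $JJ^*=1$ gives $E_\mu(xJ,yJ)=E_\mu(x,y)$. The quadratic form
$$E_\mu(xJ,x)=\Tr(Jx^*\mu x)$$
equals $\Tr(x^\dagger x)$ when $\mu=J^{-1}$. It is therefore positive definite for all $\mu$ close to $J^{-1}$. The equation $\mu^*=-\mu$ is $\Q$-linear, so we can choose such a $\mu$ in $A$. Then $E_\mu$ is rational on $A$ and satisfies \eqref{eq:riemann}.
\end{proof}

\begin{rem}
The presence of both kinds of factors in case (b) matters. When a quaternion algebra over a CM-field of degree $2e$ acts on an abelian variety of dimension $4e$, each of the $e$ archimedean places has signature $(1,1)$, $(2,0)$ or $(0,2)$. If all signatures are $(1,1)$, or if none is, the variety is not simple. These are two of the exceptional cases of \cite[Theorem 5]{Shi63}; see also \cite[Theorem 3.1 (c), (e)]{Tot15}. A proof of Theorem B (ii) through Shimura's theorem has to avoid them. In our proof the signs of $b_-$ take care of this.
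\end{rem}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:salem}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The element $a=t^2-4$ of $F\subset\R$ is negative. Take $p$, $s_\pm$ and $b_\pm$ from Lemma \ref{lem:prime}, and set
\begin{align*}
(s,b)&=(s_+,b_+), & A&=\quat{-1}{b}{F} &&\text{for part (i)},\\
(s,b)&=(s_-,b_-), & A&=\quat{-1}{b}{F}\otimes_\Q\Q(\sqrt{1-8p}) &&\text{for part (ii)}.
\end{align*}
By Lemma \ref{lem:division}, $A$ is a division algebra. In part (i) it has $\Q$-dimension $4e$ and falls under case (a) of Proposition \ref{prop:variety}. In part (ii) it has $\Q$-dimension $8e$ and center $F(\sqrt{1-8p})$, and it falls under case (b) because $e\geq2$.

Let $\gamma=(t+si+j)/2\in A$. Then
$$(2\gamma-t)^2=(si+j)^2=b-s^2=t^2-4,$$
so $\gamma$ is a root of $T^2-tT+1=(T-z)(T-\bar z)$. This polynomial divides $P$ in $F[T]$. Hence $P(\gamma)=0$, and $\Q[\gamma]\simeq\Q[T]/(P)$ is a field. Choose a basis $x_1,\dots,x_r$ of $A$ as a left $\Q[\gamma]$-vector space, and put $\Lambda=\Z[\gamma]x_1\oplus\dots\oplus\Z[\gamma]x_r$.

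Proposition \ref{prop:variety} makes $A_\R/\Lambda$ a simple abelian variety of dimension $\frac12\dim_\Q A$ with endomorphism algebra $A$. Left multiplication by $\gamma$ acts on $\Lambda$ by $r$ copies of the companion matrix of $P$. Since $z^{-1}=\bar z$ is an algebraic integer, $P(0)=\pm1$. So $\gamma$ defines an automorphism $f$, and $P_f=P^r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:salem} and Theorem B]
Let $z$ be a conjugate of $\lambda$ on the unit circle and $t=z+z^{-1}$. Every conjugate of $z$ is real or of modulus $1$, so $\Q(t)$ is totally real. It has degree $h/2\geq2$, because $z$ is quadratic over it. If $v=1$, let $F=\Q(t)$. In general, let $F$ be a totally real extension of $\Q(t)$ of degree $v$. One can take the compositum with the degree $v$ subfield of $\Q(\cos\frac{2\pi}{q})$, for a prime $q\equiv1\pmod{2v}$ that is unramified in $\Q(t)$.

Theorem \ref{thm:main} gives varieties of dimensions $vh$ and $2vh$ with the required endomorphism algebras. Comparing degrees, we find $P_f=P^{2v}$ and $P_f=P^{4v}$ respectively, and \eqref{eq:degrees} applies.
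\end{proof}

\begin{rem}
Let $P\in\Z[T]$ be monic and irreducible of degree $h\geq2$. Suppose that each root is real or of modulus $1$, and that some root $z$ has modulus $1$. Theorem \ref{thm:main} (i) with $F=\Q(z+z^{-1})$ gives an automorphism with $P_f=P^2$ of a simple abelian variety of dimension $h$. This recovers \cite[Theorem A]{Sug23}.
\end{rem}

\subsection{Application: Two small Salem numbers}

The algebras can be found by hand. Let $\lambda$ be the Salem root of $T^4-T^3-T^2-T+1$, which is treated with computer assistance in \cite{Her19,DH22}, or Lehmer's number, of degree $10$. Then $t=\lambda+\lambda^{-1}$ satisfies, respectively,
$$t^2-t-3=0\qquad\text{or}\qquad (t+1)(t^2-1)(t^2-4)=1.$$
Take $F=\Q(t)$ and $s_-=1$. In both cases $b_-=t^2-3$ is positive and has norm $-3$, so its conjugates take both signs and we can use $p=3$. For $s_+=1+3$ we get the totally positive element $b_+=t^2+12$. Its norm is $3\cdot79$, respectively $207^2+12\cdot208^2$, and both numbers have $3$-adic valuation $1$. For either Salem number, the two parts of Theorem B are thus realized by
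$$\frac{t+4i+j}{2}\in\bigg(\frac{-1,\ t^2+12}{\Q(t)}\bigg)\qquad\text{and}\qquad\frac{t+i+j}{2}\in\bigg(\frac{-1,\ t^2-3}{\Q(t,\sqrt{-23})}\bigg).$$

\section{Dynamical results}\label{sec:dyn}

This section is independent of the previous one. We allow $f$ to be any biholomorphic map of $X$, and write it as a group automorphism $f_0$ followed by a translation. It preserves the Haar probability measure, with respect to which all integrals are taken.

\subsection{Mixing}

The following lemma is classical (see \cite{Hal43}). We recall its proof.

\begin{lem}\label{lem:mixing}
If no eigenvalue of $f_0$ is a root of unity, then $u\circ f^n$ converges weakly to the constant $\int u$ for every $u\in L^2(X)$.
\end{lem}

\begin{proof}
Let $\chi$ be a non-trivial character of $X$. The characters $\chi\circ f_0^n$ are pairwise distinct, because no positive power of $f_0$ fixes a non-zero vector of the dual lattice. The functions $\chi\circ f^n$ differ from them by constant factors of modulus $1$. They are therefore orthonormal and tend weakly to $0$. The lemma follows, since the characters span a dense subspace of $L^2(X)$ and composition with $f$ is an isometry.
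\end{proof}

\subsection{Proof of Theorem A}

Let $Q\in\Z[T]$ be a monic irreducible factor of $P_{f_0}$. The image $Z$ of $Q(f_0)$ is an abelian subvariety with $Z\neq X$ and $f_0(Z)=Z$. So $f$ induces an automorphism of the non-zero abelian variety $X/Z$, and the hypothesis forces $Z=0$. Thus $Q(f_0)=0$, and $f_0$ is diagonalizable on the tangent space. If $Q$ were cyclotomic, a power of $f$ would be a translation and the entropy would vanish. Hence Lemma \ref{lem:mixing} applies. It shows that invariant $L^2$ functions are constant, which is (i).

The constant $(k,k)$-forms have a basis $(\alpha_l)$ with $f^*\alpha_l=\lambda_k(f)\zeta_l\alpha_l$ and $|\zeta_l|\leq1$. Writing $\Omega=\sum_l u_l\alpha_l$, we obtain
$$\frac{(f^n)^*\Omega}{\lambda_k(f)^n}=\sum_l\zeta_l^n\Big(u_l\circ f^n-\int u_l\Big)\alpha_l+\sum_l\zeta_l^n\Big(\int u_l\Big)\alpha_l.$$
The first sum tends to $0$ as a current, by Lemma \ref{lem:mixing}. The averages of $\zeta_l^n$ tend to $0$ unless $\zeta_l=1$. So the averages in (ii) converge to $\sum_{\zeta_l=1}\big(\int u_l\big)\alpha_l$, which lies in ${\rm E}_k$. \qed

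\end{document}
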